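\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{On very ampleness of adjoint divisors on 3-folds with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $L$ be an ample divisor on a smooth complex projective 3-fold $X$. Fujita conjectured that $K_X+mL$ is very ample for $m\geq 5$, but no bound independent of $(X,L)$ is known. We give such a bound when $X$ carries a non-trivial $\bC^*$-action: $K_X+mL$ is then very ample for every $m\geq 10^6$.
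\end{abstract}
\maketitle

\section{\bf Introduction}

A basic problem on adjoint linear systems is to decide when they define an embedding. We work over $\bC$. Let $X$ be a smooth projective $n$-fold and $L$ an ample divisor on it. Fujita \cite{Fuj} conjectured that $K_X+mL$ is base point free for $m\geq n+1$ and very ample for $m\geq n+2$. The two halves of the conjecture are in quite different states.
\begin{itemize}
\item[$\diamond$] Both hold for $n=2$ by Reider \cite{Rei}.
\item[$\diamond$] Freeness holds for $n=3$ by Ein--Lazarsfeld \cite{EL}. In all dimensions, Han \cite{Han} gives a linear bound and the preprint \cite{OAI} gives the conjectured one.
\item[$\diamond$] Distinct points are separated once $m\geq \frac12(n^2+3n+2)$, by Angehrn--Siu \cite{AS}.
\item[$\diamond$] $2K_X+mL$ is very ample for $m$ beyond a bound depending only on $n$, by Demailly \cite{Dem} and Siu \cite{Siu}.
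\end{itemize}

Tangent vectors are the remaining difficulty. Already for $n=3$, it is not known whether a single $m$ makes $K_X+mL$ very ample for all $(X,L)$. There are such bounds for special classes, for instance toric varieties (see Payne \cite{Pay}), Calabi--Yau 3-folds (Oguiso--Peternell \cite{OP}) and projective bundles over curves (Dao \cite{Dao}). For torus actions of complexity one, Altmann--Ilten \cite{AI} proved the freeness half. Here we obtain a bound for all 3-folds with a torus action, including those of complexity two.

\begin{thm}\label{main} Let $X$ be a smooth projective 3-fold with a non-trivial action of $\bC^*$, and let $L$ be an ample divisor on $X$. Then $K_X+mL$ is very ample for all $m\geq 10^6$.
\end{thm}

\begin{cor}\label{fam} Suppose that one member of a smooth family of polarized projective 3-folds over an irreducible base carries a non-trivial $\bC^*$-action. Then, for each $m\geq 10^6$, $K_X+mL$ is very ample on a general member $(X,L)$.
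\end{cor}

Theorem \ref{main} falls short of Fujita's conjecture in two respects: it needs the action, and the constant, which we have not tried to optimize, is far from $5$. Note that the action gives no lower bound for the Seshadri constants of $L$, as one sees on products of $\bP^1$ with Miranda's surfaces \cite[Example 5.2.1]{Laz}.

The essential case is a tangent vector at an isolated source with weights $a\leq b\ll c$. The non-klt centers which occur there are curves of unbounded multiplicity, and we do not try to cut them down to a point. Instead we show that, if the vector is not separated, a certain linear system on $\bP(a,b,c)$ consists almost entirely of fixed rational curves. These curves turn out to be too ramified over $\bP(a,b)$ to satisfy the Riemann--Hurwitz formula.
\medskip

The following notation is used below:
\begin{itemize}
\item[$\diamond$] $\JJ(\Delta)$ is the multiplier ideal of an effective $\bQ$-divisor $\Delta$;
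\item[$\diamond$] $A(w)$ is the log discrepancy of a divisorial valuation $w$, so that $f\in\JJ(\Delta)$ if and only if $w(f)+A(w)>w(\Delta)$ for all $w$;
\item[$\diamond$] $\mm$ is the maximal ideal of the point $o$ under consideration.
\end{itemize}

\section{\bf Preliminaries}

\subsection{Convention}
Set $T=\bC^*$. We may assume that $T$ acts faithfully. An {\it orbit} $O$ always means a one-dimensional orbit, and $e(O)$ is the order of its stabilizer. We use Nadel vanishing and inversion of adjunction as in \cite[Chapter 9]{Laz}, and the Bia\l ynicki-Birula decomposition \cite{BB}.

\subsection{Divisors of given weight}\label{type}
Let $o\in X$ be a fixed point. Linearize $L$ so that $T$ acts trivially on its fiber at $o$. The {\it weight} of a semi-invariant section is the weight of its local expression in an invariant frame at $o$. For rational numbers $t>0$ and $h$, a {\it divisor of type $(t,h)$} is a $\bQ$-divisor $\frac1j\dv(s)$, where $0\neq s\in H^0(X,jtL)$ has weight $jh$. Types are additive. There are divisors of type $(t,0)$ which miss $o$, so $t$ may be increased without changing a divisor near $o$.

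For fixed $(t,h)$ these sections form a finitely generated ring, since it is a ring of $T$-invariants. A {\it general} divisor of type $(t,h)$ is given by a sufficiently large and divisible $j$ and a general $s$. By Bertini's theorem, each of its coefficients is either $\frac1j$ or the least possible among divisors of that type. The same holds for its restriction to a smooth surface which it does not contain.

For an orbit $O$ with $\lim_{\lambda\to0}\lambda\cdot p=o$ for $p\in O$, set
$$\hgt(O)=e(O)(L\cdot\overline O)\geq e(O).$$

\begin{lem}\label{orb} If $0\leq h<t\cdot\hgt(O)$, then some divisor of type $(t,h)$ is disjoint from $O$.
\end{lem}
\begin{proof} The case $h=0$ is clear. On the normalization $\bP^1$ of $\overline O$, the sections of $jtL$ have weights $0,e(O),2e(O),\dots,jt\hgt(O)$. Apart from a bounded number at each end of this list, they descend to $\overline O$. So for large and divisible $j$ there is a section of weight $jh$ on $\overline O$, and it has no zero on $O$. By Serre vanishing it lifts to a section of the same weight on $X$.
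\end{proof}

The proof also shows that sections of $jL$ on the fixed component containing the other end of $O$ have weight $j\hgt(O)$.

\subsection{Set up at an isolated source}\label{source}
Assume that the weights at $o$ are $0<a\leq b\leq c$. Then $\gcd(a,b,c)=1$. The points flowing to $o$ form an open set $U\cong\bC^3$, with coordinates $x,y,z$ of weights $a,b,c$. Set $U^*=U\setminus\{o\}$ and $P=U^*/T=\bP(a,b,c)$. {\it Forms}, homogeneous divisors and their degrees refer to this grading. A homogeneous divisor of degree $\delta$ gives a $\bQ$-divisor of class $\delta H$ on $P$, where $H^2=\frac1{abc}$.

Denote by $\Gamma$ the orbit $\{x=y=0,\ z\neq0\}$. A form which does not vanish on $\Gamma$ is monic in $z$, up to a scalar.

By a {\it plane} we mean $\Pi=\{x=0\}$ or $\Pi=\{y=0\}$, and we set $e_\Pi=b$ or $e_\Pi=a$ respectively. An orbit $O\neq\Gamma$ in $\Pi$ is defined either by $z$ or by a binomial of $z$-degree $e_\Pi/\gcd(e_\Pi,c)$. In both cases the $z$-degree of its equation satisfies
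\begin{equation}\label{stab} e(O)\cdot\deg_zO=e_\Pi .\end{equation}

\begin{lem}\label{s0} Some $s_0\in H^0(X,L)$ of weight $0$ has zero locus $X\setminus U$. Moreover $xs_0^{a+1}\in H^0(X,(a+1)L)$.
\end{lem}
\begin{proof} Let $s_0$ be an invariant frame of $L$ on $U$. A section of $jL$ of weight $0$ which is non-zero at $o$ is a constant multiple of $s_0^j$. Hence $s_0$ is regular on $X$. The set $\{s_0\neq0\}$ is affine and its coordinate ring is a graded subring of $\bC[x,y,z]$. So all its points flow to $o$, and it equals $U$.

By Lemma \ref{orb}, for suitable $j$ the sections of $j(a+1)L$ of weight $ja$ have no common zero on $U^*$. Thus $(xs_0^{a+1})^j$ satisfies a homogeneous integral equation over the ring which they generate. Since $X$ is normal, $xs_0^{a+1}$ is regular.
\end{proof}

\begin{lem}\label{van} Let $\Delta$ be an effective homogeneous $\bQ$-divisor on $U$ and let $j>\deg\Delta-(a+b+c)$ be an integer.
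\begin{itemize}
\item[(1)] Every section of $\OO_{U^*}/\JJ(\Delta)$ of degree $j$ is the class of a form of degree $j$.
\item[(2)] Suppose that $\Delta=\Pi+\Delta'$, where $\Pi$ is a plane and $\Delta'\geq0$ does not contain $\Pi$. Then every form of degree $j$ on $\Pi$ which vanishes on $\rounddown{\Delta'|_\Pi}$ extends to a form of degree $j$ which, on $U^*$, lies in $\JJ(\Delta-\delta\Pi)$ for all $0<\delta\leq1$.
\end{itemize}
\end{lem}
\begin{proof} Let $\psi\colon\bC^3\to U$ raise the coordinates to the powers $a,b,c$. By \cite[Theorem 9.5.42]{Laz}, multiplication by the Jacobian of $\psi$, which has degree $a+b+c-3$, identifies $\JJ(\Delta)$ with an isotypic summand of $\psi_*\JJ(\psi^*\Delta)$. So Nadel vanishing on $\bP^2$ gives $H^1(U^*,\JJ(\Delta))_j=0$. This proves (1).

For (2), use the adjoint ideal sequence (see the proof of \cite[Theorem 9.5.1]{Laz})
$$0\to\JJ(\Delta')(-\Pi)\to\mathrm{Adj}(\Pi,\Delta')\to\JJ(\Delta'|_\Pi)\to0 .$$
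On $U^*$ the last term is $\OO_\Pi(-\rounddown{\Delta'|_\Pi})$ and the first term is $\JJ(\Delta)$, which has no $H^1$ in degree $j$. The middle term is contained in every $\JJ(\Delta-\delta\Pi)$.
\end{proof}

\subsection{Two general results} No group action is needed in this subsection.

\begin{lem}\label{vol} Let $M$ be an ample Cartier divisor on a projective variety $Y$ of dimension $n$. Let $Z$ be an effective Weil $\bQ$-divisor with no component in the singular locus. Suppose that, for all large and divisible $j$, there is a non-zero subspace of $H^0(Y,jM)$, of codimension at most $(\gamma+o(1))j^n/n!$, whose members vanish on $jZ$. Then $M^{n-1}\cdot Z\leq\gamma$.
\end{lem}
\begin{proof} Pass to a resolution, pulling back $M$ and taking the strict transform of $Z$. Then $M-Z$ is $\bQ$-effective and $\vol(M-Z)\geq M^n-\gamma$. If this volume is $0$, then $M^{n-1}\cdot Z\leq M^n\leq\gamma$. Otherwise take a Fujita approximation $N$ of $M-Z$ on a higher model \cite[Theorem 11.4.4]{Laz}. As $N$ is nef and $M-Z-N$ is effective,
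$$M^n-N^n=(M-N)\cdot\sum_{i=0}^{n-1}M^{n-1-i}N^i\geq M^{n-1}\cdot Z.$$
Let $N^n$ tend to $\vol(M-Z)$.
\end{proof}

\begin{prop}\label{surf} Let $L$ be an ample divisor on a smooth projective 3-fold $X$ and let $o\in X$. Suppose that an effective $\bQ$-divisor $D_0\sim_\bQ tL$ coincides near $o$ with a smooth reduced surface through $o$. Then $|K_X+mL|$ separates all tangent vectors at $o$ for $m>2t+33$.
\end{prop}
\begin{proof} Let $W$ be the component of $D_0$ through $o$, given by $z=0$ in local coordinates $x,y,z$. Let $V_j\subset H^0(W,33jL)$ consist of the sections of multiplicity at least $4j$ at $o$. Its codimension is at most $(16+o(1))j^2/2$, so $V_j\neq0$ for large $j$. For each curve $C\subset W$ through $o$ we have $33L\cdot\frac12C>16$. By Lemma \ref{vol}, some member of some $V_j$ has order less than $j/2$ along $C$. Only finitely many curves can be fixed in every $V_j$. So for large and divisible $j$ and general $s\in V_j$, all coefficients of $\frac1j\dv(s)$ near $o$ are less than $1$.

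For large $j$, the section $s$ lifts to $\tilde s$ on $X$ and $\OO_X(33jL-W)$ is globally generated. Thus we may assume that $\dv(\tilde s)$ is smooth at $o$. Set
$$\Delta=\Big(1-\frac1{4j}\Big)D_0+\frac1j\dv(\tilde s).$$
By inversion of adjunction, $(X,\Delta)$ is klt in a punctured neighborhood of $o$. The monomial valuation $w$ with weights $(1,1,4j)$ satisfies $w(\Delta)-A(w)\geq1$. Hence $\JJ(\Delta)_o\subset(z)+\mm^2$. By Nadel vanishing, $H^0(K_X+mL)$ maps onto $\OO_o/((z)+\mm^2)$.

Near $o$ we have $\JJ(D_0+\Delta)=z\JJ(\Delta)\subset\mm^2$, and the class of $z$ modulo this ideal is supported at $o$. By Nadel vanishing again, some section of $K_X+mL$ is congruent to $z$ modulo $\mm^2$.
\end{proof}

\section{\bf Proof of the main theorem}

\subsection{General setting}\label{gs}
Let $(X,L)$ be as in Theorem \ref{main} and fix $m\geq10^6$. By \cite{AS}, $|K_X+mL|$ is base point free and separates points. The tangent directions which it does not separate form a closed $T$-invariant subset of the projectivized tangent bundle. If this set is non-empty, it contains a fixed point. So it is enough to separate an eigenvector $\tau$ at a fixed point $o$.

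\begin{lem}\label{red} All tangent vectors at $o$ are separated unless, after inverting the action if necessary, the three weights at $o$ are at least $10$.
\end{lem}
\begin{proof} Choose semi-invariant local coordinates $x_1,x_2,x_3$. Up to inversion and ordering there are three cases. In each of them we find a divisor to which Proposition \ref{surf} applies.

Suppose that $x_1$ has weight $e>0$ and that the other weights are $\leq0$. By Lemma \ref{orb}, some divisor of type $(2,e)$ does not contain the $x_1$-axis. Every monomial of weight $je$ is divisible by $x_1^j$. So this divisor is $\{x_1=0\}$ near $o$.

Suppose that $x_1$ has weight $0$ and that the other weights are positive. On the fixed curve through $o$ take a section of $2jL$ with a zero of order exactly $j$ at $o$, for large $j$, and lift it to a section of weight $0$ on $X$. Its local expression is a power series in $x_1$ alone. So the resulting divisor of type $(2,0)$ is $\{x_1=0\}$ near $o$.

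Suppose that all weights are positive and that the smallest is at most $9$. Then use the section $xs_0^{a+1}$ of Lemma \ref{s0}.
\end{proof}

{}From now on we use the notation of \ref{source}, with $a\geq10$. We may assume that $\tau=\partial/\partial f_0$ for some $f_0\in\{x,y,z\}$. Set
$$d=\deg f_0,\qquad h=d+a+b+c\leq4c,\qquad t_0=5\cdot10^5.$$
Divisors of a given type are regarded as homogeneous divisors on $U$. We fix the following objects.
\begin{itemize}
\item[$\diamond$] $D_5$ is a divisor of type $(5,h)$ disjoint from $\Gamma$. It exists by Lemma \ref{orb}.
\item[$\diamond$] $D$ is a general divisor of type $(t_0,h)$. It is also disjoint from $\Gamma$.
\item[$\diamond$] $\II=\JJ(\frac1j\cdot\mathfrak a_j)$, where $\mathfrak a_j$ is the base ideal of the sections of $j(m-1)L$ of weight $jh$, and $j$ is large and divisible.
\end{itemize}
The ideal $\II$ is $T$-invariant and contains $\JJ(\Delta)$ for every $\Delta$ of type $(m-1,h)$. In particular it contains $\JJ(D)$ on $U$, and it is trivial along $\Gamma$.

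\subsection{A sufficient condition for separating $\tau$}

\begin{lem}\label{crit} If a form $f$ of degree $d$ with $\tau(f)\neq0$ lies in $\II$ on $U^*$, then $|K_X+mL|$ separates $\tau$.
\end{lem}
\begin{proof} The class of $f$ modulo $\II$ is supported at $o$. By Nadel vanishing there is a section $s$ of $K_X+mL$ with $s-f\in\II_o$. The monomial valuation with weights $(a,b,c)$ shows that elements of $\II_o$ involve only monomials of degree greater than $d$. So $s(o)=0$ and $\tau(s)=\tau(f)$.
\end{proof}

The next lemma lets us lower the degree of a divisor near an orbit, by an amount proportional to the order of the stabilizer.

\begin{lem}\label{marg} Let $\Delta$ be of type $(t_0+3,h)$, let $O\subset U^*$ be an orbit, and let $s$ be a rational number with $0\leq s\leq\min\{h,\,4\cdot10^5e(O)\}$. Then some divisor of type $(m-1,h)$ equals $(1-\frac sh)\Delta$ near $O$. In particular $\JJ((1-\frac sh)\Delta)\subset\II$ near $O$.
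\end{lem}
\begin{proof} Add a divisor of type $(4\cdot10^5+1,s)$ disjoint from $O$, and then a multiple of $\dv(s_0)$.
\end{proof}

We write $D(s)=(1-\frac sh)D$. It has degree $h-s$, so Lemma \ref{van} applies to it in all degrees $j>d-s$. We shall often use the fact that, for each multiple $j$ of $e(O)$, some Laurent monomial of degree $j$ is invertible along $O$.

\subsection{The case when $d\leq10^5b$}

\begin{thm}\label{small} If $d\leq10^5b$, then $|K_X+mL|$ separates $\tau$.
\end{thm}
\begin{proof} Let $\Pi=\{x=0\}$. We first show that $\rounddown{D|_\Pi}=0$. Let $O\neq\Gamma$ be an orbit in $\Pi$. If $\deg_zO\geq5$, its coefficient is at most $h/5c<1$. Otherwise $e(O)\geq b/4$ by \eqref{stab}. Put $s=\min\{h,(10^5+3)b\}$ and add to $(1-\frac sh)D_5$ a divisor of type $(t_0-5,s)$ disjoint from $O$. In the restriction of the sum to $\Pi$, the coefficient of $O$ is at most $(h-s)/c<1$. Since $D$ is general, $\rounddown{D|_\Pi}=0$.

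It follows that $(U,D)$ is klt near $\Pi\setminus\{o\}$. Every component of $D$ meets $\Pi$ along a curve, so $\rounddown D=0$. Hence the non-klt locus of $D$ in $U^*$ is a finite union of orbits, on which $x$ is invertible.

Let $O\subset U^*$ be an orbit in the zero locus of $\II$, and put $e=e(O)$ and $k=10^5+2$. We claim that $a\leq ke$. By Lemma \ref{marg}, $3ke<h$ and $D(3ke)$ is not klt along $O$. By Lemma \ref{van}(1), each multiple of $e$ in $(d-3ke,d]$ is the degree of a monomial which does not vanish on $O$. There are at most $k$ monomials in $y,z$ of degree at most $d$. So among $k+1$ consecutive multiples of $e$ in this interval, two differ by a multiple of $a$. This proves the claim.

By Lemma \ref{marg} we now have $\JJ(D(3a))\subset\II$ on $U^*$. If $f_0=x$, apply Lemma \ref{van}(1) to the class of $1/x$. There is no non-zero form of degree $-a$, so $\JJ(D(3a))$ is trivial on $U^*$ and we take $f=x$. Otherwise $f_0/x$ is congruent to a form $g$ modulo $\JJ(D(3a))$, and we take $f=f_0-xg$. Lemma \ref{crit} applies in both cases.
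\end{proof}

\subsection{The case when $d>10^5b$: the obstruction}\label{obs}
In this case $f_0=z$, $d=c$ and $h=2c+a+b$. Set
$$\rho=\frac{a+b}c\leq2\cdot10^{-5},\qquad\mu=\frac hc=2+\rho,\qquad\eta=10^4.$$
By a {\it graph form} we mean a form $z-g(x,y)$ of degree $c$. In this subsection and the next we assume that
\begin{equation}\label{star}\text{no graph form lies in $\II$ on $U^*$,}\tag{$*$}\end{equation}
and we derive a contradiction.

\begin{lem}\label{res} Let $\Pi$ be a plane and let $R$ be an effective integral homogeneous divisor on $\Pi$, of degree $2c$ and not containing $\Gamma$. Then the part of $D|_\Pi$ outside the support of $R$ has degree at least $4e_\Pi$. In particular $\deg\rounddown{D|_{\{x=0\}}}\leq c$.
\end{lem}
\begin{proof} The support of $R$ contains at most two orbits, and they satisfy $e(O)\geq e_\Pi/2$. Add to $(1-\frac{5e_\Pi}h)D_5$ a divisor of type $(11,5e_\Pi)$ disjoint from them. In the restriction of the sum to $\Pi$, the part supported on $R$ has degree at most $h-5e_\Pi$. For the general divisor $D$ this degree is therefore at most $h-5e_\Pi+2c/j\leq h-4e_\Pi$. The last statement follows from $h-2c<4b$.
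\end{proof}

\begin{lem}\label{cop} One has $\rounddown D=0$ and $\gcd(a,b)=1$.
\end{lem}
\begin{proof} Let $O\neq\Gamma$ be an orbit in $U^*$ and put $e=e(O)\leq b$.

Suppose that $\rounddown D\neq0$. By Lemma \ref{res}, it is the divisor of a graph form $f$. The divisor $D'=(1-\frac{3e}h)(D-\rounddown D)$ has coefficients less than $1$ and degree less than $a+b+c-e$. By Lemma \ref{van}(1) in degree $-e$, it is klt along $O$. Since $D(3e)\leq\dv(f)+D'$, we get $f\in\JJ(D(3e))\subset\II$ near $O$. As $O$ is arbitrary, this contradicts \eqref{star}.

By \eqref{star} we may now choose $O$ so that $z\notin\JJ(D(3e))$ along $O$. Multiplying $z$ by invertible monomials gives non-zero sections of $\OO_{U^*}/\JJ(D(3e))$ of degrees $c-e$ and $c-2e$. By Lemma \ref{van}(1) they are classes of forms, and these forms cannot involve $z$. So $\gcd(a,b)$ divides $c-e$ and $c-2e$. Hence it divides $c$ and equals $1$.
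\end{proof}

Thus the zero locus of $\II$ in $U^*$ is a finite union of orbits other than $\Gamma$. Let $u$ run through the irreducible forms in $x,y$, namely $x$, $y$ and $x^b-\lambda y^a$ with $\lambda\in\bC^*$. Set $F_u=\{u=0\}\subset U$ and $F_u^*=F_u\setminus\overline\Gamma$. Let $n_u\geq0$ be the least integer such that $u^{n_u}\in\II$ near $F_u^*$. Almost all $n_u$ are zero. Set $n=\sum_un_u\deg u$.

\begin{lem}\label{data} The following statements hold.
\begin{itemize}
\item[(1)] For each $u$ there is a homogeneous $g_u\in\bC(x,y)$ of degree $c$, regular along $F_u^*$, such that $z-g_u\in\II$ near $F_u^*$.
\item[(2)] $n=c+a+b+ai+bl$ for some integers $i,l\geq0$.
\item[(3)] $n_u>0$ for some $u\neq x,y$.
\end{itemize}
\end{lem}
\begin{proof} By inversion of adjunction, an orbit $O$ in a plane $\Pi$ along which $D$ is not klt has coefficient at least $1$ in $D|_\Pi$. So $\deg_zO\leq2$ and $e(O)\geq e_\Pi/2$.

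(1) Put $e=b$, $a$ or $1$ according as $u=x$, $u=y$ or neither. By Lemma \ref{marg}, $\JJ(D(2e))\subset\II$ near $F_u^*$. Some Laurent monomial $q$ in $x,y$ of degree $e$ is invertible along $F_u^*$. By Lemma \ref{van}(1), $z/q$ is congruent there to a form of degree $c-e$, which cannot involve $z$. Let $g_u$ be $q$ times this form.

(2) By \eqref{star}, no form $g(x,y)$ of degree $c$ satisfies $g\equiv g_u\pmod{u^{n_u}}$ for all $u$. The obstruction to solving these congruences lies in $H^1(\bC^2\setminus\{0\},\OO)_{c-n}$, which is therefore non-zero. This group is spanned by the monomials $x^{-i-1}y^{-l-1}$ of degree $c-n$ with $i,l\geq0$.

(3) Otherwise every orbit in the zero locus of $\II$ has $e(O)\geq a/2$, so $\JJ(D(2a))\subset\II$ on $U^*$. Let $\Pi=\{x=0\}$. By Lemma \ref{res}, the restriction of some graph form vanishes on $\rounddown{D(2a)|_\Pi}$. Apply Lemma \ref{van}(2) to $\Pi+D(2a)$ with $\delta=1$. We get a graph form in $\JJ(D(2a))$, contrary to \eqref{star}.
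\end{proof}

Suppose that $n_u>0$. Then $u^{n_u-1}\notin\II$ along some orbit $O_u\subset F_u^*$. This is detected by a divisor on an equivariant log resolution of $\mathfrak a_j$, with center $\overline O_u$. Let $w_u$ be its valuation, normalized by $w_u(u)=1$, and write $A(w_u)=1+r_u$. Then $\frac1jw_u(\mathfrak a_j)\geq n_u+r_u$. By finite generation,
$$w_u(\Delta)\geq n_u+r_u\quad\text{for every $\Delta$ of type $(m-1,h)$.}$$
The $w_u$ do not depend on $D$, so we take $D$ general with respect to them as well.

Call an effective homogeneous $\bQ$-divisor $\Delta$ on $U$ {\it obstructing} if $w_u(\Delta)>n_u+r_u$ whenever $n_u>0$. It need not come from a multiple of $L$. We have the following two properties.
\begin{itemize}
\item[(O1)] If $\Delta$ is of type $(t_0+3,h)$, then $(1-\frac\eta h)\Delta$ is obstructing.
\item[(O2)] If $\Delta$ is obstructing, then no graph form lies in $\JJ(\Delta)$ on $U^*\setminus\Gamma$.
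\end{itemize}
Indeed, (O1) follows from Lemma \ref{marg} with $s=2\eta$. For (O2), suppose that $z-g\in\JJ(\Delta)$ there. Then both $w_u(z-g)$ and $w_u(z-g_u)$ exceed $n_u-1$. So $u^{n_u}$ divides $g-g_u$ for every $u$, which contradicts \eqref{star}.
\medskip

We describe $w_u$ by Puiseux series. Take the slice $\{y=1\}$ if $u\neq y$, and $\{x=1\}$ if $u=y$. It is transversal to the orbits. Near a chosen point of $O_u$ on the slice, $u$ and $z$ are coordinates. By \cite[Chapter 4]{FJ}, $w_u$ is the Gauss valuation of a disc $\{\ord_u(z-\xi_u)\geq r_u\}$, where $\xi_u$ is a Puiseux series in $u$. So for $f=\prod(z-\zeta)$ we have
\begin{equation}\label{gauss}
w_u(f)=\sum_\zeta\min\{r_u,\ord_u(\zeta-\xi_u)\},\qquad w_u(\partial_zf)\geq w_u(f)-r_u.
\end{equation}

Write $D=\sum_S\theta_SS$. The equation of $S$ is monic in $z$, say of $z$-degree $N_S$, and $\sum\theta_SN_S=\mu$. Over each $u$ it has $N_S$ Puiseux roots $\zeta$, all of non-negative order. We give each of them the weight $\theta_\zeta=\theta_S$. For $0<s\leq r_u$ set
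$$\phi_u(s)=\frac1\mu\sum_{\ord_u(\zeta-\xi_u)<s}\theta_\zeta .$$
This is a non-decreasing function of $s$. By \eqref{gauss},
\begin{equation}\label{mass}
\mu\int_0^{r_u}(1-\phi_u)\,ds=w_u(D)\geq n_u+r_u .
\end{equation}
The resultant of two components of $D$, and the discriminant of one component, are non-zero forms in $x,y$. Their degree is $c$ times the number of pairs of roots involved. Hence, for any components $S$ and $S'$,
\begin{equation}\label{pair}
\sum_u\deg u\cdot\operatorname{mean}\big(\ord_u(\zeta-\zeta')\big)=c,
\end{equation}
where the mean is taken over all pairs of distinct roots $\zeta$ of $S$ and $\zeta'$ of $S'$, if there are any.

\begin{lem}\label{abc} One has $ab\leq5c$.
\end{lem}
\begin{proof} Take $u$ as in Lemma \ref{data}(3) and put $\sigma=\mu(1-\phi_u)$. Since all $\theta_\zeta<1$, the ordered pairs of distinct roots with $\ord_u(\zeta-\zeta')\geq s$ satisfy
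$$\sum\theta_\zeta\theta_{\zeta'}\geq\max\{0,\sigma(s)^2-\sigma(s)\}\geq\sigma(s)-1.$$
By \eqref{pair} and \eqref{mass}, $\mu^2c\geq ab\int_0^{r_u}(\sigma-1)\,ds\geq ab$.
\end{proof}

\begin{prop}\label{key} Every obstructing divisor of degree at most $h-\eta/2$ has multiplicity less than $4$ along $\Gamma$.
\end{prop}
\begin{proof} We begin with an observation:
\begin{itemize}
\item[$(\dagger)$] if $\Delta$ is obstructing, has degree less than $h$ and is lc along $\Gamma$, then $\Gamma$ is not an lc center of $\Delta$.
\end{itemize}
Otherwise take a general $u$ and $0<\delta\ll\delta'\ll1$. The divisor $(1-\delta)\Delta+\delta'F_u$ is obstructing of degree less than $h$, and $\Gamma$ is a connected component of its non-klt locus in $U^*$. Lemma \ref{van}(1) gives a form of degree $c$ which equals $z$ on $\Gamma$ and lies in the multiplier ideal on $U^*\setminus\Gamma$. This contradicts (O2).

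Suppose now that $\Delta_1$ violates the statement. Its log canonical threshold $\gamma$ along $\Gamma$ is at most $\frac12$. The divisor
$$\Delta=\gamma\Delta_1+(1-\gamma)D(\eta)$$
is obstructing, has degree at most $h-\eta/2$, and is lc but not klt along $\Gamma$. By $(\dagger)$ it is plt along $\Gamma$. So exactly one component $C$ through $\Gamma$ has coefficient $1$, and $C$ is smooth along $\Gamma$.
\medskip

{\bf Case 1}. $C$ is not a plane. Then $\deg C\geq\min\{c,ab\}\geq ab/5$. The forms of degree $j\eta/4$ restrict to a space of dimension at least $(\frac{\eta}{20c}+o(1))j$ on $C$. Vanishing on $C$ to order $2j$ along $\Gamma$ imposes at most $(\frac2c+o(1))j$ conditions on them. Hence there is an effective homogeneous $\bQ$-divisor $G$ of degree $\eta/4$, not containing $C$, such that $G|_C\geq2\overline\Gamma$. By adjunction, the largest $\gamma'$ for which $\Delta+\gamma'G$ is lc along $\Gamma$ is less than $1$. This pair is not plt along $\Gamma$, since otherwise $\gamma'$ could be increased. So $\Gamma$ is an lc center of it, contrary to $(\dagger)$.
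\medskip

{\bf Case 2}. $C=\Pi$ is a plane. Write $\Delta=\Pi+\Delta'$. Then $\Delta'|_\Pi$ has degree less than $2c+e_\Pi$, and $R=\rounddown{\Delta'|_\Pi}$ does not contain $\Gamma$. So $\deg R\in\{0,c,2c\}$. If $\deg R=2c$, the part of $\Delta'|_\Pi$ outside the support of $R$ has degree less than $e_\Pi$. This contradicts Lemma \ref{res}, because $\Delta'\geq\frac14D$. Thus $\deg R\leq c$. By Lemma \ref{van}(2), some graph form lies in $\JJ(\Delta-\delta\Pi)$ on $U^*$. For small $\delta$ this contradicts (O2).
\end{proof}

\subsection{The case when $d>10^5b$: the fixed part}
Let $Z$ be the largest $\bQ$-divisor on $U$ contained in all divisors of type $(t_0,h)$. Then $D$ is the sum of $Z$ and a moving part, whose coefficients are arbitrarily small. Intersection numbers with $L$ refer to closures in $X$.

\begin{lem}\label{thin} One has $L^2\cdot Z\leq10^{-9}$. In particular all coefficients of $D$ are at most $10^{-9}$.
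\end{lem}
\begin{proof} We claim that no non-zero section of $jt_0L$ of weight less than $jh$ lies in $(x,y)^{5j}$. Such a section gives a divisor of type $(t_0,h')$ with $h'<h$. Add a divisor of type $(3,h-h')$, which exists by Lemma \ref{orb} applied to $\Gamma$, and multiply by $1-\frac\eta h$. By (O1), the result contradicts Proposition \ref{key}.

Since $h<3c$, there are at most $(\frac{75}2+o(1))j^3$ monomials of degree less than $jh$ outside $(x,y)^{5j}$. This bounds the codimension in $H^0(X,jt_0L)$ of the span of the sections of weight at least $jh$. All these sections vanish on $jZ$. So Lemma \ref{vol} gives $t_0^2L^2\cdot Z\leq225$.
\end{proof}

Next we show that the roots of $D$ concentrate at the orbits $O_u$. The argument is a discriminant count of the kind used for Dyson's lemma \cite{Dys,Vio}. Set $r=\sum_{n_u>0}r_u\deg u$ and $\phi_u^0=\lim_{s\to0^+}\phi_u(s)$. Thus $\mu\phi_u^0$ is the total weight of the roots which do not pass through the chosen point of $O_u$.

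\begin{lem}\label{num} The following statements hold.
\begin{itemize}
\item[(1)] $r\leq2c$.
\item[(2)] If $n_u>0$, then $\phi_u^0\leq0.51$. If moreover $u\neq x$, then $\phi_u^0\leq0.1$.
\item[(3)] If $n_y=0$, then $\gcd(a,c)=1$. If $n_x=0$, then $b$ does not divide $c$.
\end{itemize}
\end{lem}
\begin{proof} Put $\varepsilon=10^{-4}$ and $p_\zeta=\theta_\zeta/\mu\leq\varepsilon$, so that $\sum p_\zeta=1$. We first construct a probability distribution on ordered pairs of distinct roots. Lay out arcs of lengths $\frac12p_\zeta(1+p_\zeta)$ to form a circle. No arc is longer than half of the circle, so pairing antipodal points gives a symmetric measure on pairs of distinct roots. Average it over the permutations of the roots of each component, and add $\frac12p_\zeta p_{\zeta'}$ to the mass of each pair. Both marginals of the resulting distribution are $(p_\zeta)$, and the mass of a pair depends only on the two components.

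Let $q_u(s)$ be the probability that both roots of a pair satisfy $\ord_u(\zeta-\xi_u)<s$. Then
\begin{equation}\label{q} q_u\geq\tfrac12\phi_u\cdot\max\{0,\phi_u-\varepsilon\}.\end{equation}
The probability that neither root does so is $1-2\phi_u+q_u$, and in that event $\ord_u(\zeta-\zeta')\geq s$. Set
$$\Phi=\sum_{n_u>0}\deg u\int_0^{r_u}\phi_u\,ds,\qquad Q=\sum_{n_u>0}\deg u\int_0^{r_u}q_u\,ds.$$
By \eqref{pair} and \eqref{mass},
$$c\geq r-2\Phi+Q,\qquad\mu(r-\Phi)\geq n+r.$$
Eliminating $\Phi$ gives $\mu Q\leq\mu c+\rho r-2n$. By Lemma \ref{data}(2), this reads $\mu Q+2(ai+bl)\leq\rho(r-c)$. Since $r-c\leq2\Phi$ and $\mu\geq2$, we obtain
\begin{equation}\label{en} Q+ai+bl\leq\rho\Phi .\end{equation}
By \eqref{q} we have $\phi_u\leq2\varepsilon+2q_u/\varepsilon$. So $\Phi\leq2\varepsilon r+2\rho\Phi/\varepsilon$, and hence $\Phi\leq4\varepsilon r$. Now $r\leq c+2\Phi$ gives (1), and \eqref{en} gives
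\begin{equation}\label{en2} Q+ai+bl\leq8\varepsilon(a+b)\leq16\varepsilon b.\end{equation}

By \eqref{mass}, $\mu(1-\phi_u^0)>1$ and $r_u\geq1/(1+\rho)\geq\frac12$. The first inequality gives $\phi_u^0\leq0.51$. If $u\neq x$, then $\deg u\geq b$. So \eqref{q} and \eqref{en2} give $\phi_u^0(\phi_u^0-\varepsilon)\leq64\varepsilon$, which proves (2).

Finally, \eqref{en2} shows that $l=0$ and $i+1<b$. If $n_y=0$, then $a$ divides $n$, so $c\equiv-b\pmod a$. If $n_x=0$, then $b$ divides $n$, so $c\equiv-a(i+1)\pmod b$. As $\gcd(a,b)=1$, this proves (3).
\end{proof}

We now use the other ends of the orbits. For a fixed component $Y\subset X$, let $Y^-$ be the set of points whose limit as $\lambda\to\infty$ lies in $Y$. It is an affine space bundle over $Y$. Let $S$ be a component of $Z$ and let $Y_S$ be the fixed component such that $Y_S^-$ contains a general orbit $O$ of $S$. Put $h_S=\hgt(O)$. By Lemma \ref{orb},
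$$h_S\leq h/t_0<c\leq\hgt(\Gamma).$$
A general orbit of $X$ has the largest height, since no non-zero section vanishes on all general orbits. Hence $Y_S^-$ is not open in $X$, and so it is an open subset of $\overline S$. Let $C_S$ be the normalization of the image of $S$ in $P$. It is the orbit space of $Y_S^-\setminus Y_S$. There are two possibilities.
\begin{itemize}
\item[(I)] $Y_S$ is a point. Then $Y_S^-\cong\bC^2$ and $C_S\cong\bP^1$.
\item[(II)] $Y_S$ is a curve. Then $C_S\cong Y_S$.
\end{itemize}
Write $D=D_{\rm I}+D_{\rm II}$, where $D_{\rm I}$ is the part of $Z$ of kind (I). Thus $D_{\rm II}$ consists of the components of kind (II) and the moving part.

\begin{lem}\label{two} One has $\deg D_{\rm II}\leq0.032\,c$.
\end{lem}
\begin{proof} Let $\pi\colon\tilde P\to P$ extract exactly the divisors defined by the $w_u$. Since $P$ has rational singularities, $\tilde P$ exists as a $\bQ$-factorial projective surface \cite{Art}. A tilde denotes the strict transform on $\tilde P$.

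Let $S=\{f=0\}$ be of kind (II). By \eqref{gauss}, the divisor $\dv(\partial_zf)+\sum_{n_u>0}r_uF_u$ has value at least $w_u(S)$ at each $w_u$. It does not contain $S$ and its degree is at most $\deg S+r$. So $(\tilde S+r\pi^*H)\cdot\tilde S\geq0$. By Lemma \ref{num}(1),
\begin{equation}\label{self}\tilde S^2\geq-\frac{2cN_S}{ab}.\end{equation}
Let $G_S$ be a general divisor of type $(1,h_S)$ and let $M_S$ be its moving part on $U$. For large $j$, the sections of $jL$ of weight $jh_S$ restrict onto $H^0(Y_S,jL)$. The ratio of two general ones is thus a function of degree $jL\cdot Y_S\geq j$ on $C_S$. Hence $\tilde M_S$ is nef and $\tilde M_S\cdot\tilde S\geq1$.

Put $\gamma=ab/10c$, which is at most $\frac12$ by Lemma \ref{abc}. With sums over the components of kind (II), set
$$B=\gamma D_{\rm II}+\sum\theta_SN_SM_S,\qquad s=\sum\theta_SN_Sh_S\leq\frac{3h}{t_0}.$$
By \eqref{self}, $\tilde B\cdot\tilde S\geq0$ for each $S$ of kind (II). The remaining summands of $\tilde B$ are nef, so $\tilde B$ is nef. The divisor
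$$\Delta=\Big(1-\frac sh\Big)D+\sum\theta_SN_SG_S$$
is of type $(t_0+3,h)$ on $U$, and $\Delta\geq B$. Put $\kappa=1-\frac\eta h\geq\frac12$. Then $\kappa\Delta$ is obstructing by (O1), and
$$\vol\Big(\kappa\tilde B+\frac\eta2\pi^*H\Big)\geq\kappa\eta\,\frac{\gamma\deg D_{\rm II}}{abc}\geq\frac{500\deg D_{\rm II}}{c^2}.$$

Suppose that the statement fails. Then this volume exceeds $16/c$. On forms of a given degree, multiplicity $4j$ along $\Gamma$ imposes at most $(\frac{16}c+o(1))j^2/2$ conditions. So there is an effective homogeneous $\bQ$-divisor $B'$ of degree $\kappa\deg B+\eta/2$, with $\mult_\Gamma B'\geq4$ and $w_u(B')\geq\kappa w_u(B)$ for all $w_u$. The divisor $\kappa(\Delta-B)+B'$ is obstructing of degree $h-\eta/2$. This contradicts Proposition \ref{key}.
\end{proof}

\begin{lem}\label{br} Let $S$ be of kind (I). Then at most $1+L^2\cdot S$ points of $C_S$ lie over any given point of $P$.
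\end{lem}
\begin{proof} Distinct points of $C_S$ correspond to distinct orbits in $Y_S^-$. If such an orbit lies in $U$, it is the orbit given by the image of the point in $P$. So all but at most one of the points in question give curves in $\overline S\setminus U$. By Lemma \ref{s0}, these curves are components of the effective cycle $\overline S\cdot\dv(s_0)$, whose $L$-degree is $L^2\cdot S$.
\end{proof}

\begin{thm}\label{large} If $d>10^5b$, then $|K_X+mL|$ separates $\tau$.
\end{thm}
\begin{proof} By Lemma \ref{crit}, it suffices to show that \eqref{star} is impossible. Assume \eqref{star} and choose $v\neq x,y$ with $n_v>0$. For $u\in\{x,y\}$ with $n_u=0$, define $O_u$ to be the orbit in $\{u=z=0\}$.

Let $S$ be of kind (I). The projection $C_S\to\bP(a,b)\cong\bP^1$ has degree $N_S$, and $C_S$ is rational. By the Riemann--Hurwitz formula, at least $N_S+2$ points of $C_S$ lie over the three points $x=0$, $y=0$ and $v=0$. For $u\in\{x,y,v\}$, let $\nu_u(S)$ be the number of points over $u=0$ whose image in $P$ is not the point given by $O_u$. By Lemma \ref{br},
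\begin{equation}\label{RH} N_S\leq3(1+L^2\cdot S)+\nu_x(S)+\nu_y(S)+\nu_v(S).\end{equation}

Each point counted by $\nu_u(S)$ accounts for at least one root of $S$ which does not pass through $O_u$. So $\sum\theta_S\nu_u(S)\leq\mu\phi_u^0$ when $n_u>0$. If $n_y=0$, then by Lemma \ref{num}(3) every orbit in $F_y^*$ other than $O_y$ has $z$-degree $a$. Each point over such an orbit accounts for at least $a$ roots, so $\nu_y(S)\leq N_S/10$. Likewise $\nu_x(S)\leq N_S/2$ if $n_x=0$. By Lemma \ref{num}(2), we get in all cases
$$\sum\theta_S\big(\nu_x(S)+\nu_y(S)+\nu_v(S)\big)\leq(0.51+0.1+0.1)\mu .$$

Multiply \eqref{RH} by $\theta_S$ and sum over the components of kind (I). By Lemmas \ref{two} and \ref{thin},
$$\mu-0.032\leq6\cdot10^{-9}+0.71\mu .$$
This is impossible, since $\mu>2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof} By \ref{gs}, it is enough to separate eigenvectors at fixed points. This is done by Lemma \ref{red}, Theorem \ref{small} and Theorem \ref{large}.
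\end{proof}

\subsection{Proof of Corollary \ref{fam}}
\begin{proof} By Kodaira vanishing, the direct image of the relative adjoint bundle is locally free and commutes with base change. So very ampleness of $K_X+mL$ is an open condition on the base. By Theorem \ref{main}, it holds at one point.
\end{proof}

\subsection{Open question} Can $10^6$ be replaced by $5$ in Theorem \ref{main}? The example $(\bP^3,\OO(1))$ shows that no smaller number is possible.

\end{document}
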